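\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Extreme Anomalous Skin Effect for the Vlasov-Maxwell-Boltzmann and Vlasov-Maxwell-Landau Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the surface impedance of a half-space plasma when the skin depth is much smaller than the mean free path. The collision operator is the linearized Boltzmann operator, with or without angular cutoff, or the Landau-Coulomb operator, and the wall obeys Maxwell's reflection law. The limit is given by an explicit integral which depends only on the specularity $p$ of the wall and on the order $s\in[0,1]$ of the angular singularity. For cutoff kernels this proves the law that Reuter-Sondheimer and Hartmann-Luttinger derived in the relaxation time approximation. For long-range interactions that law is false whenever $p<1$. In particular, for Coulomb collisions the classical ratio $\frac98$ between the diffuse and the specular impedance is replaced by $\frac92(2-\sqrt3)$, and the limiting field behind a diffuse wall decays like $x^{-5/4}$ instead of $x^{-3/2}$.
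\end{abstract}

\tableofcontents

\section{Introduction}

An electromagnetic wave falling on a conductor penetrates only a thin layer. If this layer is thinner than the mean free path, Ohm's law fails there and the current has to be found from a kinetic equation. This is the anomalous skin effect, cf. \cite{Pippard,RS,LP}. We study it for a plasma which fills the half-space $x>0$ and is governed by
\begin{equation}\label{full}
\left\{\begin{aligned}
&\partial_tF+v_1\partial_xF+(\mathcal E+v\times\mathcal B)\cdot\nabla_vF=\mathcal Q(F),\\
&\partial_t\mathcal E=\bc^2\nabla\times\mathcal B-\omega_p^2\int_{\R^3}vF\,dv,\qquad \partial_t\mathcal B=-\nabla\times\mathcal E .
\end{aligned}\right.
\end{equation}
The units are the thermal speed and the mean free time, $\bc$ is the speed of light and $\omega_p$ is the plasma frequency. At the wall, a fraction $p\in[0,1]$ of the particles is reflected specularly. The others are re-emitted according to the Maxwellian $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

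Consider the linear response to a wave of frequency $\omega>0$ at normal incidence. Put $F=M(1+ue^{i\omega t})$ and $\mathcal E=(0,E,0)e^{i\omega t}$, with $u(x,v)$ odd in $v_2$. At first order there is then no charge and no diffusely re-emitted part, and
\begin{equation}\label{sys}
\left\{\begin{aligned}
&i\omega u+v_1\partial_xu+Au=v_2E,\qquad E''+\frac{\omega^2}{\bc^2}E=i\alpha\int_{\R^3}v_2uM\,dv,\qquad x>0,\\
&u(0,v)=p\,u(0,Rv)\ \text{ for }v_1>0,\qquad E'(0)=-1 .
\end{aligned}\right.
\end{equation}
Here $Rv=(-v_1,v_2,v_3)$, $-A$ is the linearized collision operator, and $\alpha=\omega\omega_p^2/\bc^2$. The last condition normalizes the magnetic field at the wall. The measured quantity is the surface impedance $Z$, and the ratio of the skin depth to the mean free path is of order $\eps$, where
\begin{equation}\label{Z}
Z=\frac{i\omega}{\bc}E(0),\qquad \eps=\big(\sqrt{\pi/2}\,\alpha\big)^{-1/3}.
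\end{equation}
The extreme anomalous limit is $\alpha\to\infty$.

In the relaxation time approximation, where $A$ is a constant, the problem has a long history. Following Pippard \cite{Pippard}, Reuter and Sondheimer \cite{RS} solved it for a metal with $p=1$ and $p=0$. Hartmann and Luttinger \cite{HL} solved the limiting integral equation for all $p$ by the Mellin transform. For a Maxwellian plasma see \cite{Weibel,LY} and the references therein. In our notation the classical law reads
\begin{equation}\label{RS}
Z\sim\frac{\omega\eps}{\bc}e^{i\pi/3}\fh(p),\qquad \fh(\cos\beta)=\sqrt3\,\frac{\sin^2(\beta/3)}{\sin^2(\beta/2)},\quad 0\le\beta<\pi,
\end{equation}
with $\fh(1)=4/(3\sqrt3)$. In particular $\fh(0)/\fh(1)=9/8$. The relaxation time does not appear in \eqref{RS}. Azbel' and Kaner \cite{AK} argued that only the loss part of a collision integral matters in this limit, and \eqref{RS} is usually regarded as independent of the collision mechanism, cf. \cite[\S86]{LP}. To our knowledge, this has not been proved for the Boltzmann operator. Moreover, the argument does not apply to long-range forces, for which there is no loss part. For such forces, which include the Coulomb force of an actual plasma, we know of no determination of the limit when $p<1$.

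In this paper we answer both questions. We describe $A$ by the bilinear form $D(u,\phi)=\int(Au)\phi M\,dv$ and treat the following three cases.

\medskip\noindent\textbf{(B)} The Boltzmann operator which acts on the difference of the two densities in the two-species system (cf. \cite{GuoVMB}):
\[
D(u,\phi)=\frac12\iiint |v-v_*|^\gamma b(\vartheta)\,\big(u(v')-u(v)\big)\big(\phi(v')-\phi(v)\big)MM_*\,d\sigma dv_*dv .
\]
Here $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$, $\vartheta$ is the angle between $v-v_*$ and $\sigma\in\mathbb S^2$, and $-3<\gamma\le1$. With $b_0$ continuous and positive on $[0,\pi]$, either $b=b_0$, in which case we set $s=0$, or $b=b_0\sin^{-2-2s}(\vartheta/2)$ with $0<s<1$. This covers hard spheres and the inverse power laws other than Coulomb's.

\medskip\noindent\textbf{(L)} The corresponding Landau operator. With $\Phi(z)=|z|^{-1}(I-z\otimes z/|z|^2)$,
\[
D(u,\phi)=\int(\Phi*M)\nabla u\cdot\nabla\phi\,M\,dv .
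\]

\noindent\textbf{(EI)} Electrons colliding with each other and with fixed ions of charge $\mathsf q>0$:
\[
D(u,\phi)=\frac12\iint\Phi(v-v_*)(\nabla u-\nabla u_*)\cdot(\nabla\phi-\nabla\phi_*)MM_*\,dv_*dv+\mathsf q\int\Phi(v)\nabla u\cdot\nabla\phi\,M\,dv .
\]
In the cases (L) and (EI) we set $s=1$.

\medskip\noindent\textbf{Notations:} We write $v=(v_1,y)$ with $y=(v_2,v_3)$, $\la v\ra=(1+|v|^2)^{1/2}$ and $m=1+2s$. ``Odd'' means odd in $v_2$ unless another variable is named. The pairing $\la u,\phi\ra=\int u\phi M\,dv$ is bilinear. The space $V$ is the completion of the odd functions in $C_c^\infty(\R^3)$ for the norm $\|u\|_V=D(u,\bar u)^{1/2}$. The norm of $L^2(\R_+)$ is $\|\cdot\|$. A solution of \eqref{sys} is a pair $(u,E)\in L^2(\R_+;V)\times H^2(\R_+)$ for which the kinetic equation and the reflection law hold in the usual weak sense, see \eqref{weak}.

\medskip
The first result shows that the impedance is well defined.

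\begin{thm}\label{thm1}
In each of the cases (B), (L), (EI), and for all $\alpha,\omega,\bc>0$ and $p\in[0,1]$, the system \eqref{sys} has a unique solution. Moreover, $\re Z>0$.
\end{thm}

The main result gives its limit.

\begin{thm}\label{thm2}
Fix one of the operators above, $p\in[0,1]$ and $\omega_0>0$. As $\alpha\to\infty$, uniformly for $0<\omega\le\omega_0$ and $\bc\ge1$,
\begin{equation}\label{main}
Z=\frac{\omega\eps}{\bc}\,e^{i\pi/3}\big(\fz(s,p)+o(1)\big),
\end{equation}
where
\begin{equation}\label{zsp}
\fz(s,p)=\exp\bigg(\frac{2}{\sqrt3\,\pi}\int_0^\infty\log\frac{\sinh((1+s)t)-p\sinh(st)}{\cosh((1+s)t)+p\cosh(st)}\;\frac{dt}{1+2\cosh(2t/3)}\bigg).
\end{equation}
This constant has the following properties.

(1) $\fz(0,p)=\fh(p)$ and $\fz(s,1)=\fh(1)$. For $p<1$, $\fz(s,p)$ is strictly increasing in $s$. Hence \eqref{RS} holds if and only if $s=0$ or $p=1$.

(2) For Coulomb collisions, with $p_\pm=\frac14(p\pm\sqrt{p^2+8})$,
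\begin{equation}\label{coul}
\fz(1,p)=\frac{\fh(p_+)\fh(p_-)}{\fh(-p/2)},\qquad\text{and in particular}\qquad \frac{\fz(1,0)}{\fz(1,1)}=\frac92\,(2-\sqrt3)\approx1.206 .
\end{equation}
\end{thm}

The angular singularity is also visible in the shape of the field.

\begin{thm}\label{thm3}
In the setting of Theorem \ref{thm2}, $\eps^{-1}E(\eps\,\cdot)$ converges weakly in $H^2(\R_+)$ to a profile $E_*$ which depends only on $(s,p)$. If $p=0$, there is $c_s\ne0$ such that
\[
E_*(x)=c_s\,x^{-1-\frac1{2+2s}}+O\big(x^{-1-\frac1{1+s}}\big),\qquad x\to\infty .
\]
\end{thm}

The proofs rest on the following ideas. As Pippard observed, the current is carried by particles moving almost parallel to the wall. In our setting these satisfy $|v_1|\lesssim\eps^{1/m}$; for $s=1$ this is the familiar collisional broadening of a resonance, cf. \cite{Catto}. On this grazing layer $A$ acts like $a(y)|\partial_{v_1}|^{2s}$. When $s>0$, a grazing particle can turn around inside the skin layer, and so the probability that it meets the wall changes at leading order.

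The equation does not reduce to a convolution equation for $E$, so we argue by duality. Testing with functions adapted to grazing layers of all widths, we bound $E$ and the current at every spatial scale, uniformly in $\eps$. We then construct whole-line solutions of the adjoint grazing equation which satisfy the reflection law exactly. These lead to a difference equation for the Mellin transform of the limiting field, as in \cite{HL} but with a different coefficient:
\begin{equation}\label{CS}
\begin{gathered}
\sS(\zeta)G(\zeta-3)=-i\,\sC(\zeta)G(\zeta),\\
\sS(\zeta)=\sin((1+s)\pi\zeta)-p\sin(s\pi\zeta),\qquad \sC(\zeta)=\cos((1+s)\pi\zeta)+p\cos(s\pi\zeta).
\end{gathered}
\end{equation}
The bounds at all scales single out one solution of \eqref{CS}, and Poisson's formula in a strip gives \eqref{zsp}.

Some zeros of $\sS$ and $\sC$ are known from other problems. For $s=1$, the zero $\frac1\pi\arccos\frac p2$ of $\sS$ corresponds to the boundary regularity exponent of Kim and Weidner \cite{KW}. For $p=0$, the zero $1/(2+2s)$ of $\sC$ is the persistence exponent of the integrated symmetric stable process \cite{PS}. We do not use these results.

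Section \ref{s2} deals with the collision operators on the grazing layer. Section \ref{s3} contains the proof of Theorem \ref{thm1} and the uniform estimates. We pass to the limit in Section \ref{s4}, and prove Theorems \ref{thm2} and \ref{thm3} in Section \ref{s5}.

\section{Collision operators on the grazing layer}\label{s2}

\subsection{Basic estimates}

In case (B), write $z=v'-v$ and $\delta_zu=u(v+z)-u(v)$. Carleman's representation (cf. \cite{Silvestre}) gives
\begin{equation}\label{carl}
D(u,\phi)=\frac12\iint\cK\,\delta_zu\,\delta_z\phi\,dvdz,\qquad
\cK(v,v')=\frac{4M(v)}{|z|}\int_{\xi\perp z}M(v'+\xi)\,r^{\gamma-1}b(\vartheta)\,d\xi .
\end{equation}
Here $v_*=v'+\xi$, $r=|v-v_*|=(|z|^2+|\xi|^2)^{1/2}$ and $\sin(\vartheta/2)=|z|/r$. The kernel is symmetric because $M(v)M(v'+\xi)=M(v')M(v+\xi)$.

If $s=0$, then $\nu=M^{-1}\int\cK dv'$ is smooth and comparable to $\la v\ra^\gamma$. Using $r^2\ge|z||\xi|$ for the second bound, we have
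\begin{equation}\label{K0}
\|u\|_V^2\le2\int\nu|u|^2M\,dv,\qquad \cK(v,v')\le CM(v')|z|^{(\gamma-3)/2}.
\end{equation}

If $0<s<1$, write $z=te$ with $e\in\mathbb S^2$. Then
\begin{equation}\label{K1}
\cK=M(v)\,t^{-3-2s}\kappa(v,t,e),\qquad \kappa=4\int_{\xi\perp e}M(v+te+\xi)\,r^{\gamma+1+2s}b_0(\vartheta)\,d\xi .
\end{equation}
Since $\gamma+1+2s>-2$, the function $\kappa$ is positive and continuous up to $t=0$, and $\kappa(v,0,e)$ is smooth in $v$, uniformly in $e$. Conservation of energy gives $MM_*\le CM(v)^{1/4}M(v')^{1/4}e^{-r^2/8}$, and hence
\begin{equation}\label{K2}
\cK(v,v')\le CM(v)^{1/4}M(v')^{1/4}|z|^{-3-2s}.
\end{equation}

Let $\rho(y)=|y|^{-1}e^{-|y|}$. Let $X$ be the closure of the odd functions $g(w,y)\in C_c^\infty(\R^3)$ for the norm $\|g\|_X^2=\iint(|g|^2+|\nabla g|^2)\rho\,dwdy$. For $0<h\le1$, set
\[
g_h(v)=h^{-1}g(v_1/h,y).
\]

\begin{lem}\label{basic}
(1) $\|\la v\ra^{-3/2}\sqrt M\,u\|_{H^s}\le C\|u\|_V$.

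(2) If $u\in H^s$ is odd and supported in a compact set $K\subset\R^3\setminus\{0\}$, then $u\in V$ and $\|u\|_V\le C_K\|u\|_{H^s}$.

(3) Let $\theta$ be smooth with $0\le\theta\le1$, $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. Put $\theta_n(v)=\theta(|v|/n)(1-\theta(n|v|))$. Then $\theta_nu\to u$ in $V$ for every $u\in V$.

(4) If $g\in X$, then $g_h\in V$ and $\|g_h\|_V\le Ch^{-m/2}\|g\|_X$.

(5) If $H(w,y)$ is square integrable, then
\[
|\la u,H(v_1/h,y)\ra|\le Ch^{m/2}\|u\|_V\,\big\||\partial_w|^{-s}H\big\|_{L^2(\rho\,dwdy)} .
\]
\end{lem}

\begin{proof}
(1) We use the coercivity of the one-species operators. Let $\Pi$ be the orthogonal projection in $L^2(M\,dv)$ onto the collision invariants. For odd $u$ we have $\Pi u=\lambda v_2$ with $\lambda\in\mathbb C$.

In case (B), let
\[
D_0(u)=\frac14\iiint|v-v_*|^\gamma\tilde b\,|u(v')+u(v_*')-u(v)-u(v_*)|^2MM_*\,d\sigma dv_*dv,
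\]
where $\tilde b=1$ if $s=0$ and $\tilde b=\vartheta^{-2-2s}1_{\{\vartheta\le\pi/2\}}$ if $s>0$. Then $D_0(u)\le C\|u\|_V^2$. By \cite{Mouhot} for $s=0$ and \cite{AMUXY} for $s>0$,
\[
D_0(u)\ge c\|\la v\ra^{\gamma/2}\sqrt M(u-\Pi u)\|_{H^s}^2 .
\]
Let $D_1$ be the quadratic form of case (B) with $b=1$. Then $D_1(u)\le C\|u\|_V^2$ and $D_1(v_2)>0$, and $D_1(u-\Pi u)\le CD_0(u)$ by \eqref{K0}. Thus $|\lambda|\le C\|u\|_V$, and
\begin{equation}\label{coer}
\|\la v\ra^{\gamma/2}\sqrt M\,u\|_{H^s}\le C\|u\|_V .
\end{equation}

For $s=1$, let $D_0$ be the first term in (EI) with $\phi=\bar u$. Again $D_0(u)\le2\|u\|_V^2$. Put $\Sigma=\Phi*M$ and $|f|_\Sigma^2=\int(\Sigma\nabla f\cdot\nabla\bar f+\Sigma v\cdot v|f|^2)dv$. By \cite{GuoL},
\[
D_0(u)\ge c|\sqrt M(u-\Pi u)|_\Sigma^2,\qquad |f|_\Sigma\ge c\|\la v\ra^{-3/2}f\|_{H^1}.
\]
The same argument with $D_1(u)=\int_{1<|v|<2}|v\times\nabla u|^2dv$ gives $|\sqrt Mu|_\Sigma\le C\|u\|_V$. This proves (1). It also shows that the quadratic form of (EI) is equivalent to the sum of that of (L) and the ion term. By (1) and Fatou's lemma, $V$ is a space of functions on which $D$ is still given by the same formula.

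(2) This follows from \eqref{K0}, \eqref{K2} and the form of (L) and (EI), by mollification. In the cases (B) and (L) the set $K$ may contain the origin.

(3) The convergence is clear for $u\in C_c^\infty$, since then $\theta(n|\cdot|)u\to0$ in $H^1$ and radial multipliers act as weights in the ion term. It remains to bound the two cutoffs uniformly on $V$. The multipliers $\theta(n|\cdot|)$ are uniformly bounded on $H^s(\R^3)$, by Hardy's inequality and interpolation, and hence on $V$, by (1) and (2). For the outer cutoff,
\[
|\theta(|v'|/n)-\theta(|v|/n)|\le C|v'-v|/\la v\ra .
\]
In case (B), $|v'-v|=r\sin(\vartheta/2)$, so the error in the product rule is at most $C\int\la v\ra^\gamma|u|^2M$. This is controlled by \eqref{coer}. For $s=1$ the error is at most $C\int\la v\ra^{-3}|u|^2M$.

(4) We have $\int\rho|g_h|^2dv\le h^{-1}\|g\|_X^2$ and $\int\rho|\nabla g_h|^2dv\le h^{-3}\|g\|_X^2$. This gives the claim for $s=0$. It also does for $s=1$, because $\|u\|_V^2\le C\int(1+|v|^{-1})|\nabla u|^2M$. For $0<s<1$ use \eqref{K2} and $M^{1/4}\le Ce^{-2|y|}\le C\rho$. Bounding $\delta_zg_h$ by the gradient when $|z|\le h$, and by the triangle inequality when $|z|>h$, we get
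\[
\|g_h\|_V^2\le C\Big(h^{-3}\int_{|z|\le h}|z|^{-1-2s}dz+h^{-1}\int_{|z|>h}|z|^{-3-2s}dz\Big)\|g\|_X^2\le Ch^{-m}\|g\|_X^2 .
\]

(5) By (1), $\|e^{\la y\ra}Mu\|_{H^s}\le C\|u\|_V$. Now use Plancherel's theorem in $v_1$ and $e^{-2\la y\ra}\le C\rho$.
\end{proof}

\subsection{The limit operator}

\begin{lem}\label{graze}
There is a smooth positive radial function $a$ on $\R^2\setminus\{0\}$ with the following property. Let $K\subset\R^2\setminus\{0\}$ be compact, and let $g\in H^2(\R^3)$ be odd and supported in $\R\times K$. Then for all $u\in V$,
\begin{equation}\label{gr}
\Big|h^mD(u,g_h)-\big\la u,(a|\partial_w|^{2s}g)(v_1/h,y)\big\ra\Big|\le\Delta_h(g)\,h^{m/2}\|u\|_V,
\end{equation}
where $\Delta_h(g)\le C_K\|g\|_{H^1}$ and $\Delta_h(g)\to0$ as $h\to0$.
\end{lem}

\begin{proof}
The best constant $\Delta_h(g)$ is a seminorm in $g$, bounded by $C_K\|g\|_{H^1}$ by Lemma \ref{basic} (4) and (5). By density we may assume that $g=f(w)\chi(y)$ with $f\in C_c^\infty(\R)$ and $\chi\in C_c^\infty(\R^2\setminus\{0\})$. Write $g_h=f_h\chi$ and normalize $\|u\|_V=1$. We must show that, uniformly in $u$,
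\begin{equation}\label{gr1}
D(u,g_h)=\la u,a\chi|\partial_{v_1}|^{2s}f_h\ra+o(h^{-m/2}).
\end{equation}
Note that $\|g_h\|_{L^2}=Ch^{-1/2}$, and that the support $S_h$ of $g_h$ is bounded and lies in $\{|v_1|\le Ch\}$.

\emph{The case $s=0$.} We have
\[
D(u,g_h)=\la u,\nu g_h\ra-\int g_h(v)\int\cK(v,v')u(v')\,dv'dv .
\]
The function $Mu$ is bounded in $L^1\cap L^2$, and $(\gamma-3)/2>-3$. By \eqref{K0} and Young's inequality, the inner integral is bounded in $L^q_{loc}$ for some $q>2$. Its norm in $L^2(S_h)$ is therefore $o(1)$. This gives \eqref{gr1} with $a(y)=\nu(0,y)$.

\emph{The case $s=1$.} Let $\tilde\Sigma=\Phi*M$ in case (L) and $\tilde\Sigma=\Phi*M+\mathsf q\Phi$ in case (EI). Then $D(u,g_h)=\int\tilde\Sigma\nabla u\cdot\nabla g_hM\,dv$, up to the additional term $-\int(\Phi*(M\nabla u))\cdot\nabla g_hM\,dv$ in case (EI). Since $M\nabla u$ is bounded in $L^1\cap L^2$ and $|\nabla\Phi|\le C|z|^{-2}$, an integration by parts shows that this term is $O(h^{-1/2})$. By symmetry, on $\{v_1=0\}$ the vector $(1,0,0)$ is an eigenvector of $\tilde\Sigma$, with an eigenvalue $a(y)>0$. The functions $\nabla_yg_h$ and $v_1\partial_{v_1}g_h$ are $O(h^{-1/2})$ in $L^2$. Hence
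\[
D(u,g_h)=\int a\,\partial_{v_1}(Mu)\,\partial_{v_1}g_h\,dv+O(h^{-1/2}),
\]
which implies \eqref{gr1}.

\emph{The case $0<s<1$.} Fix $\tau\in(0,1)$. By \eqref{K2} and the Cauchy-Schwarz inequality, the region $|z|>\tau$ contributes $O_\tau(h^{-1/2})$ to \eqref{carl}. In the region $|z|\le\tau$, only a fixed bounded set of $v$ matters, and $|v_1|\le\tau+Ch$ there. On this set $\iint|z|^{-3-2s}|\delta_zu|^2\le C$ by Lemma \ref{basic} (1), and $\iint|z|^{-3-2s}|\delta_{z_1}f_h|^2\le Ch^{-m}$. We make three replacements and estimate each error by the Cauchy-Schwarz inequality.

First, replace $\delta_zg_h$ by $\chi(y)\delta_{z_1}f_h$. The difference is $O(|z|)|f_h(v_1+z_1)|$, so the error is $O(h^{-1/2})$. Second, replace $\kappa(v,t,e)$ in \eqref{K1} by $\kappa_0(y,e)=\kappa((0,y),0,e)$. The error is at most $\varpi(\tau+Ch)h^{-m/2}$, where $\varpi$ is a modulus of continuity. Third, replace $\kappa_0\chi M\delta_zu$ by $\delta_zU_e$, where $U_e=\kappa_0(\cdot,e)\chi Mu$. The difference is $O(|z|)|u(v+z)|$, so the error is $O(\tau^{1-s}h^{-m/2})$.

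Integrate in $y$ and put $\tilde U_e=\int U_e\,dy$, which is bounded in $L^2(\R)$. Restoring the region $t>\tau$ costs $O_\tau(h^{-1/2})$, and we arrive at
\[
\frac12\int_{\mathbb S^2}\int_0^\infty\int_\R\delta_{te_1}\tilde U_e\;\delta_{te_1}f_h\,dv_1\frac{dt}{t^{1+2s}}\,de
=C_s\int_{\mathbb S^2}|e_1|^{2s}\int_\R\tilde U_e\,|\partial_{v_1}|^{2s}f_h\,dv_1de .
\]
Here $e_1$ is the first component of $e$, $C_s>0$, and we used Plancherel's theorem. The right side is the main term in \eqref{gr1} with $a(y)=C_s\int\kappa_0(y,e)|e_1|^{2s}de$. Let $h\to0$ and then $\tau\to0$.
\end{proof}

\section{The half-space problem}\label{s3}

Replace $E(x)$ by $\eps E(x/\eps)$ and $u(x,v)$ by $\eps^2u(x/\eps,v)$. With $\mu=(\eps\omega/\bc)^2$, the system \eqref{sys} becomes
\begin{align}
&v_1\partial_xu+\eps(i\omega+A)u=v_2E,\qquad u(0,v)=p\,u(0,Rv)\ \text{ for }v_1>0,\label{kin}\\
&E''+\mu E=ij,\qquad j=\sqrt{2/\pi}\,\la u,v_2\ra,\qquad E'(0)=-1,\label{max}
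\end{align}
and $Z=i\omega\eps E(0)/\bc$.

\subsection{The kinetic equation}

Put $D_\omega(u,\phi)=D(u,\phi)+i\omega\la u,\phi\ra$. Let $\mathcal F$ be the set of $\phi\in C^1_c([0,\infty);V)$ which vanish for $v$ outside a compact subset of $\R^3\setminus\{0\}$ and satisfy the adjoint condition
\begin{equation}\label{adj}
\phi(0,v)=p\,\phi(0,Rv)\quad\text{for }v_1<0 .
\end{equation}
A weak solution of \eqref{kin} is a function $u\in L^2(\R_+;V)$ such that
\begin{equation}\label{weak}
\int_0^\infty\big[-\la u,v_1\partial_x\phi\ra+\eps D_\omega(u,\phi)\big]dx=\int_0^\infty E\,\la v_2,\phi\ra\,dx\qquad\text{for all }\phi\in\mathcal F .
\end{equation}

\begin{lem}\label{kinlem}
For $E\in L^2(\R_+)$ there is a unique weak solution of \eqref{kin}. It has a trace at $x=0$ which satisfies the reflection law, and
\begin{equation}\label{energy}
N^2:=\eps\int_0^\infty\|u\|_V^2\,dx\le\sqrt{\pi/2}\,\re\int_0^\infty j\bar E\,dx .
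\end{equation}
\end{lem}

\begin{proof}
For $\phi\in\mathcal F$, the real part of the left side of \eqref{weak} at the pair $(\phi,\bar\phi)$ is
\[
\frac{1-p^2}2\int_{v_1>0}v_1|\phi(0)|^2M\,dv+\eps\int_0^\infty\|\phi\|_V^2\,dx .
\]
The right side of \eqref{weak} is bounded on $L^2(\R_+;V)$ by Lemma \ref{basic} (1). Lions' version of the Lax-Milgram theorem \cite[Ch.~III]{Lions} therefore gives a solution.

Let $u$ be any weak solution and $U=\theta_n\sqrt Mu$. By Lemma \ref{basic} (1), (2) and \eqref{weak},
\[
\|U\|_W:=\|U\|_{L^2(\R_+;H^s)}+\|v_1\partial_xU\|_{L^2(\R_+;H^{-s})}<\infty .
\]
One-sided mollification in $x$ approximates $U$ in this norm by functions in $H^1(\R_+;H^s)$ with bounded support in $v$. We claim that such functions satisfy
\begin{equation}\label{trace}
\int|v_1||U(0,v)|^2dv\le C\|U\|_W^2 .
\end{equation}
Trace estimates of this type go back to \cite{BG}, see also \cite{NV}; we use a variant of the classical dilation argument. Let $(JU)(v)=U(2v_1,y)$ and $\tilde U=U-JU$. Since $v_1JU=\frac12J(v_1U)$, we have $\|\tilde U\|_W\le C\|U\|_W$. The map $U\mapsto\sgn(v_1)\tilde U$ is bounded on $L^2$, and on $H^1$ because $\tilde U=0$ on $\{v_1=0\}$. Hence it is bounded on $H^s$, and
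\[
\int|v_1||\tilde U(0)|^2dv=-2\re\iint v_1\partial_x\tilde U\;\sgn(v_1)\overline{\tilde U}\,dvdx\le C\|U\|_W^2 .
\]
As $J$ has norm $\frac12$ on $L^2(|v_1|dv)$, \eqref{trace} follows.

Thus $u$ has a trace, locally in $L^2(|v_1|dv)$ on $\R^3\setminus\{0\}$, and Green's formula holds for $U$. Comparing it with \eqref{weak}, we find $\la u(0),v_1\phi(0)\ra=0$ for all $\phi\in\mathcal F$. Taking $\phi(0)$ supported away from $\{v_1=0\}$ gives the reflection law. Now pair the equation with $\theta_n^2\bar u$ and take real parts:
\[
\frac{1-p^2}2\int_{v_1<0}|v_1|\theta_n^2|u(0)|^2M\,dv+\eps\re\int_0^\infty D(u,\theta_n^2\bar u)\,dx=\re\int_0^\infty E\la v_2,\theta_n^2\bar u\ra\,dx .
\]
Letting $n\to\infty$ with Lemma \ref{basic} (3) gives \eqref{energy}, and \eqref{energy} implies uniqueness.
\end{proof}

For $g\in X$, Lemma \ref{basic} (1) gives
\begin{equation}\label{low}
\la|u|,\la v\ra|g_h|\ra\le Ch^{-1/2}\|u\|_V\|g\|_X .
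\end{equation}
We may therefore remove cutoffs in $v$ and $x$. It follows that \eqref{weak} also holds for $\phi=g_h$, whenever $g\in C^1([0,\infty);X)$ satisfies \eqref{adj} and $g,\partial_xg$ decay rapidly in $x$. In particular, for a fixed $g\in X$,
\begin{equation}\label{mom}
\frac d{dx}\la u,v_1g_h\ra+\eps D_\omega(u,g_h)=E\,\la v_2,g_h\ra\quad\text{in }\mathcal D'(\R_+).
\end{equation}

\subsection{Estimates at all scales}

From now on $\omega\le\omega_0$, and constants may depend on $\omega_0$. Let $\chi(y)$ be smooth and odd, with $|\chi|+|\nabla\chi|\le C\la y\ra$. We write $|\chi|_\rho^2=\int(|\chi|^2+|\nabla\chi|^2)\rho\,dy$.

\begin{lem}\label{scale}
Let $u$ solve \eqref{kin} and let $0<r\le1/\eps$. Then $E=E_1+E_2'$ and $\la u,\chi\ra=J_1+J_2$, where
\begin{equation}\label{sc}
r^{1/2}\|E_1\|+r^{-1/2}\|E_2\|\le CN,\qquad r^{-1/2}\|J_1\|+r^{1/2}\|J_2'\|\le C|\chi|_\rho N .
\end{equation}
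The constant does not depend on $\eps$, $r$ or $\chi$.
\end{lem}

\begin{proof}
Take $h=(\eps r)^{1/m}\le1$. By Lemma \ref{basic} (4) and \eqref{low}, for $g\in X$,
\begin{equation}\label{sc1}
\|\eps D_\omega(u,g_h)\|\le Cr^{-1/2}\|g\|_XN .
\end{equation}
If $f\in C_c^\infty(\R)$ has mean zero, then $|\partial_w|^{-s}f\in L^2$. Lemma \ref{basic} (5) then gives
\begin{equation}\label{sc2}
\|\la u,f(v_1/h)\chi\ra\|\le C_fr^{1/2}|\chi|_\rho N .
\end{equation}

First take $g=f_0(w)v_2$ in \eqref{mom}, with $f_0\in C_c^\infty(\R)$ even, nonnegative and nonzero. The number $\la v_2,g_h\ra$ lies between two positive constants. Also $v_1g_h=(wf_0)(v_1/h)v_2$, and $wf_0$ has mean zero. So \eqref{sc1} and \eqref{sc2} give the decomposition of $E$.

Next choose an even $f_1\in C_c^\infty(\R)$ which equals $1$ near $0$ and has mean zero. Take $g=\chi(y)(1-f_1(w))/w$, and put
\[
J_1=\la u,f_1(v_1/h)\chi\ra,\qquad J_2=\la u,(1-f_1(v_1/h))\chi\ra=\la u,v_1g_h\ra .
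\]
Since $g$ is odd in $w$, we have $\la v_2,g_h\ra=0$. Thus $J_2'=-\eps D_\omega(u,g_h)$ by \eqref{mom}, and \eqref{sc1} and \eqref{sc2} apply again.
\end{proof}

\begin{proof}[\underline{\textbf{Proof of Theorem \ref{thm1}}}]
Fix all parameters. By Lemma \ref{kinlem}, the map $T:E\mapsto j$ is bounded on $L^2(\R_+)$. The problem \eqref{max} is equivalent to
\[
\mathfrak a(E,F):=\int_0^\infty\big(E'\bar F'-\mu E\bar F+i(TE)\bar F\big)dx=\bar F(0)\qquad\text{for all }F\in H^1(\R_+).
\]
We have $\re\mathfrak a(E,E)\ge\|E\|_{H^1}^2-C\|E\|^2$. By \eqref{energy} and Lemma \ref{scale} with $r=1/\eps$,
\begin{equation}\label{ima}
\im\mathfrak a(E,E)\ge cN^2\ge c_\eps\|E\|_{H^{-1}(\R_+)}^2 .
\end{equation}
By interpolation, $\re\mathfrak a(E,E)+L\im\mathfrak a(E,E)\ge\frac12\|E\|_{H^1}^2$ for large $L$. The Lax-Milgram theorem gives a unique solution $E$, which lies in $H^2$ by the equation. Finally $\overline{E(0)}=\mathfrak a(E,E)$ has positive imaginary part, so $\re Z>0$.
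\end{proof}

\begin{lem}\label{unif}
For $\eps\le1$ and $\bc\ge1$, the solution of \eqref{kin}--\eqref{max} satisfies $N+\|E\|_{H^2}\le C$.
\end{lem}

\begin{proof}
Use Lemma \ref{scale} with $r=1$ and $\chi=v_2$. For $I=(k,k+1)$, let $n_I$ be the sum of the $L^2(I)$ norms of $E_1,E_2,J_1,J_2'$, so that $\sum_In_I^2\le CN^2$. By \eqref{max} and Poincar\'e's inequality, there is a constant $c_I$ with
\[
\|E''+\mu E-c_I\|_{L^2(I)}\le Cn_I .
\]
Test this against a fixed bump function in $I$. Since $\|E\|_{H^{-1}(I)}\le n_I$ and $\mu\le\omega_0^2$, we get $|c_I|\le Cn_I$. Hence $\|E''\|_{L^2(I)}\le Cn_I+C\|E\|_{L^2(I)}$. Ehrling's inequality
\[
\|E\|_{H^1(I)}\le\delta\|E''\|_{L^2(I)}+C_\delta\|E\|_{H^{-1}(I)}
\]
now gives $\|E\|_{H^2(I)}\le Cn_I$. Summing over $I$, $\|E\|_{H^2}\le CN$. On the other hand, $N^2\le C|E(0)|\le C\|E\|_{H^2}$ by \eqref{ima}.
\end{proof}

\section{The limit problem}\label{s4}

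Take any sequence $\eps\to0$, with $\omega=\omega_\eps\le\omega_0$ and $\bc=\bc_\eps\ge1$. Denote the solutions of \eqref{kin}--\eqref{max} by $(u_\eps,E_\eps,j_\eps)$. By Lemma \ref{unif}, along a subsequence,
\begin{equation}\label{conv}
\omega_\eps\to\omega_*,\qquad E_\eps\rightharpoonup E\ \text{ in }H^2(\R_+),\qquad j_\eps\rightharpoonup j=-iE''\ \text{ in }L^2(\R_+).
\end{equation}
Thus $E_\eps(0)\to E(0)$ and $E'(0)=-1$. From now on $E$ and $j$ denote these limits.

\begin{lem}\label{lim}
The limits satisfy
\begin{align}
\Big|\int_0^\infty E(x)f(x/r)\,dx\Big|&\le C\|f\|_{H^1},&& f\in C_c^\infty(\R_+),\ r>0,\label{Einf}\\
\int_0^r|j|\,dx&\le Cr(1+|\log r|),&& 0<r\le1.\label{j0}
\end{align}
\end{lem}

\begin{proof}
The first bound holds for $E_\eps$ when $\eps\le1/r$, by \eqref{sc}, and passes to the limit. By \eqref{sc} and Poincar\'e's inequality, $j_\eps$ differs from its mean over $(0,r)$ by at most $Cr^{1/2}$ in $L^2(0,r)$. The same then holds for $j$. So the means of $j$ over $(0,r)$ and $(0,r/2)$ differ by at most $C$, and \eqref{j0} follows by iteration.
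\end{proof}

\subsection{Exact solutions of the adjoint grazing equation}

Let
\[
a_\pm(\zeta)=e^{\pm im\pi\zeta/2}+p\,e^{\mp im\pi\zeta/2},\qquad
\hat\varphi(\pm k)=\frac1{2\pi i}\int_{\re\zeta=\sigma}a_\pm(\zeta)e^{\zeta^2}k^\zeta\,d\zeta,\quad k>0 .
\]
The integral does not depend on $\sigma\in\R$. Hence $\hat\varphi$ is a Schwartz function which vanishes to infinite order at $k=0$. For $r>0$, define the Schwartz functions
\[
\varphi_r(x)=\int_\R e^{ikx}\hat\varphi(rk)\,dk=r^{-1}\varphi_1(x/r),\qquad \psi_r(x)=\int_\R e^{ikx}\hat\varphi(rk)\frac{dk}{|k|}=\psi_1(x/r).
\]

\begin{lem}\label{test}
(1) With $\sS$ and $\sC$ as in \eqref{CS},
\begin{equation}\label{mel}
\begin{aligned}
\int_0^\infty\varphi_1x^\zeta\,dx&=-2e^{\zeta^2}\Gamma(1+\zeta)\sS(\zeta),&&\re\zeta>-1,\\
\int_0^\infty\psi_1x^{\zeta-1}dx&=2e^{\zeta^2}\Gamma(\zeta)\sC(\zeta),&&\re\zeta>0 .
\end{aligned}
\end{equation}
In particular, $\int_0^\infty\varphi_r\,dx=0$.

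(2) Fix $r>0$. For $\re a>0$ there is a smooth function $g^a(x,w)$ such that
\begin{equation}\label{model}
-w\partial_xg^a+a|\partial_w|^{2s}g^a=\varphi_r(x),\qquad g^a(0,w)=p\,g^a(0,-w)\ \text{ for }w<0 .
\end{equation}
It is holomorphic in $a$. Locally uniformly in $a$, all its derivatives decay rapidly in $x$ with values in $L^2(\R_w)$, and
\begin{equation}\label{cur}
\int_\R g^a(x,w)e^{-h^2w^2/2}\,dw\to\pi\psi_r(x)\quad\text{in }L^2(\R_+)\ \text{ as }h\to0 .
\end{equation}
\end{lem}

\begin{proof}
We use the Abel-summed formula
\begin{equation}\label{abel}
\int_0^\infty e^{ikx}k^{\lambda-1}dk=\Gamma(\lambda)|x|^{-\lambda}e^{i\sgn(x)\pi\lambda/2},\qquad \re\lambda>0,\ x\ne0 .
\end{equation}
It may be used under the $\zeta$-integrals: insert $e^{-\delta k}$ and let $\delta\to0$, the factor $e^{\zeta^2}$ providing domination. Write $\tau=\pi\zeta/2$.

(1) Apply \eqref{abel} with $\lambda=1+\zeta$ and with $\lambda=\zeta$, and note that
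\[
i(a_+e^{i\tau}-a_-e^{-i\tau})=-2\sS,\qquad a_+e^{i\tau}+a_-e^{-i\tau}=2\sC .
\]
This expresses $\varphi_1$ and $\psi_1$ on $x>0$ as the inverse Mellin transforms of the right sides of \eqref{mel}.

(2) Define
\[
g^a(x,w)=\int_\R e^{ikx}\hat\varphi(rk)\int_0^\infty\exp\Big(ikwt-\frac{a|k|^{2s}t^m}m\Big)dt\,dk .
\]
The operator in \eqref{model} multiplies the integrand by $-ikw+a|kt|^{2s}$, which is minus the $t$-derivative of the exponent. This gives the equation. Substituting $\eta=kt$, we get $g^a=\int_\R e^{iw\eta}\hat g(x,\eta)\,d\eta$ with
\[
\hat g(x,\eta)=\int_{k\eta>0}e^{ikx}\hat\varphi(rk)\exp\Big(-\frac{a|\eta|^m}{m|k|}\Big)\frac{dk}{|k|}.
\]
Integration by parts in $k$ shows that $\hat g$ and its derivatives in $x$ and $a$ are bounded and decay rapidly in $(x,\eta)$. This proves the regularity. The left side of \eqref{cur} equals $\sqrt{2\pi}\int\hat g(x,h\eta)e^{-\eta^2/2}d\eta$, and $\hat g(x,0+)+\hat g(x,0-)=\psi_r(x)$. So \eqref{cur} follows by dominated convergence.

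It remains to check the boundary condition. Take $-1/m<\sigma<0$. Since $\int_0^\infty k^{\zeta-1}e^{-\lambda/k}dk=\Gamma(-\zeta)\lambda^\zeta$ for $\re\lambda>0$, we have for $\eta>0$
\[
\hat g(0,\pm\eta)=\frac1{2\pi i}\int_{\re\zeta=\sigma}a_\pm(\zeta)\,e^{\zeta^2}\Gamma(-\zeta)\Big(\frac{ra}m\Big)^\zeta\eta^{m\zeta}\,d\zeta .
\]
By \eqref{abel} with $\lambda=1+m\zeta$, for $w>0$,
\[
g^a(0,\pm w)=\frac1{2\pi i}\int_{\re\zeta=\sigma}b_\pm(\zeta)\,e^{\zeta^2}\Gamma(-\zeta)\Gamma(1+m\zeta)\Big(\frac{ra}m\Big)^\zeta w^{-1-m\zeta}\,d\zeta,
\]
where
\[
b_+=i(a_+e^{im\tau}-a_-e^{-im\tau})=-2\sin2m\tau,\qquad b_-=-i(a_+e^{-im\tau}-a_-e^{im\tau})=-2p\sin2m\tau .
\]
Thus $b_-=pb_+$, as required.
\end{proof}

\subsection{Passage to the limit}

\begin{lem}\label{ident}
For every $r>0$,
\begin{equation}\label{id}
\int_0^\infty j\,\varphi_r\,dx=\int_0^\infty E\,\psi_r\,dx .
\end{equation}
\end{lem}

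\begin{proof}
Let $a(y)$ be as in Lemma \ref{graze}. Put $\tilde a=a$ if $s>0$ and $\tilde a=a+i\omega_*$ if $s=0$. Fix $n$, and let
\[
\chi_n(y)=v_2\,\theta_n(0,y),\qquad g(x,w,y)=\chi_n(y)\,g^{\tilde a(y)}(x,w),\qquad h=\eps^{1/m}.
\]
By Lemma \ref{test}, $\phi=g_h$ satisfies \eqref{adj} and is admissible in \eqref{weak}. We compute the terms of \eqref{weak}.

We have $v_1\partial_xg_h=(w\partial_xg)(v_1/h,y)$. By Lemma \ref{graze}, the term $\eps D(u_\eps,g_h)$ may be replaced by $\la u_\eps,(a|\partial_w|^{2s}g)(v_1/h,y)\ra$. After integration in $x$, the error is at most $N\|\Delta_h(g(x))\|$. This tends to zero by Lemma \ref{unif} and dominated convergence.

By \eqref{low}, $\int_0^\infty\eps|\la u_\eps,g_h\ra|dx\le Ch^sN$. So the term containing $i\omega_\eps$ tends to zero if $s>0$. If $s=0$, it equals $i\omega_*\int\la u_\eps,g(x,v_1/h,y)\ra dx+o(1)$. In both cases, \eqref{model} shows that the left side of \eqref{weak} is $\int_0^\infty\varphi_r\la u_\eps,\chi_n\ra dx+o(1)$. The limit of the right side follows from \eqref{cur} and \eqref{conv}. Hence
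\begin{equation}\label{id1}
\lim_{\eps\to0}\int_0^\infty\varphi_r\la u_\eps,\chi_n\ra\,dx=\pi\int_{\R^2}v_2\chi_nM(0,y)\,dy\int_0^\infty E\psi_r\,dx .
\end{equation}

Finally we remove the cutoff. The function $\Psi(x)=\int_0^x\varphi_r$ vanishes at $0$, and it decays rapidly by Lemma \ref{test} (1). Apply Lemma \ref{scale} at scale $1$ to $v_2-\chi_n$, and integrate the term $J_2\Psi'$ by parts:
\[
\Big|\int_0^\infty\varphi_r\la u_\eps,v_2-\chi_n\ra\,dx\Big|\le C|v_2-\chi_n|_\rho\,(\|\varphi_r\|+\|\Psi\|).
\]
The right side does not depend on $\eps$ and tends to zero as $n\to\infty$. Since $\pi\int v_2^2M(0,y)dy=\sqrt{\pi/2}$, \eqref{id1} gives \eqref{id}.
\end{proof}

\section{The surface impedance}\label{s5}

\subsection{The difference equation}

Write $\xi=\im\zeta$. On the imaginary axis, $\sC$ is positive and $\sS$ has only a simple zero at $0$. As $|\xi|\to\infty$, both have modulus $\frac12e^{(1+s)\pi|\xi|}(1+O(e^{-\pi|\xi|}))$, uniformly in $\re\zeta$. So we can fix $\delta\in(0,\frac14)$ such that, in the strip $|\re\zeta|\le\delta$, the functions $\sin(\pi\zeta)/\sC$ and $\sin(\pi\zeta)/\sS$ are holomorphic and bounded, and
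\[
\ell(\zeta)=\log\Big(\tan\frac{\pi\zeta}6\cdot\frac{\sC(\zeta)}{\sS(\zeta)}\Big)
\]
is holomorphic, even, exponentially decaying, and real on the imaginary axis. Put $\Omega=\{-3-\delta<\re\zeta<\delta\}$.

Since $E\in L^2\cap L^\infty$, we may define
\begin{equation}\label{G}
\mathcal M(\zeta)=\int_0^\infty E(x)x^\zeta\,dx,\qquad G(\zeta)=\frac{\mathcal M(\zeta)}{\Gamma(1+\zeta)},\qquad -1<\re\zeta<-\tfrac12 .
\end{equation}

\begin{lem}\label{diff}
The function $G$ extends holomorphically to $\Omega$ and satisfies \eqref{CS} for $|\re\zeta|<\delta$. Moreover,
\[
G(0)=0,\qquad G(-1)=E(0),\qquad G(-2)=1 .
\]
In $\Omega$ we have $|G|\le Ce^{C\xi^2}$. On the line $\re\zeta=-\frac32$ we have $|G|\le C\la\xi\ra^Ce^{\pi|\xi|/2}$.
\end{lem}

\begin{proof}
Split $E=\theta E+(1-\theta)E$, with $\theta$ as in Lemma \ref{basic}, and split $\mathcal M=\mathcal M_0+\mathcal M_\infty$ accordingly. Let $f(x)=\theta(x/2)-\theta(x)$, so that $1-\theta=\sum_{l\ge0}f(2^{-l}\cdot)$. Apply \eqref{Einf} to $f(x)x^\zeta$ with $r=2^l$. The $l$-th piece of $\mathcal M_\infty$ is then bounded by $C\la\zeta\ra2^{l\re\zeta}$ for $-4\le\re\zeta\le0$. So $\mathcal M_\infty$ extends holomorphically to $\re\zeta<0$. Two integrations by parts give
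\[
\mathcal M_0(\zeta)=\frac1{(\zeta+1)(\zeta+2)}\int_0^\infty(\theta E)''x^{\zeta+2}\,dx .
\]
By \eqref{j0} this integral converges for $\re\zeta>-3$. The residues of $\mathcal M_0$ at $-1$ and $-2$ are $E(0)$ and $E'(0)=-1$, while those of $\Gamma(1+\zeta)$ are $1$ and $-1$. Hence $G$ is holomorphic in $-3<\re\zeta<0$ and takes the stated values at $-1$ and $-2$. By Stirling's formula, $|G|\le C\la\xi\ra^Ce^{\pi|\xi|/2}$ in each closed substrip.

For $\re\zeta<-\frac52$, the same integrations by parts apply to $\mathcal M_\infty$. Since $j=-iE''$, we obtain
\begin{equation}\label{Mj}
\int_0^\infty j\,x^{\zeta-1}dx=-i(\zeta-1)(\zeta-2)\mathcal M(\zeta-3)=-i\,\Gamma(\zeta)G(\zeta-3),\qquad 0<\re\zeta<\tfrac12,
\end{equation}
and the integral converges absolutely.

Let $\Theta(r)$ be the common value of the two sides of \eqref{id}. Since $E\in L^\infty$ and $j\in L^2$, we have $|\Theta(r)|\le C\min(r,r^{-1/2})$. Therefore
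\[
\Xi(\zeta)=\frac{e^{-\zeta^2}}{2\pi}\int_0^\infty\Theta(r)r^{\zeta-1}dr
\]
is holomorphic in $-1<\re\zeta<\frac12$, and is $O(e^{\xi^2})$ in closed substrips. We compute $\Xi$ in two ways, using Fubini's theorem and \eqref{mel}. For $-1<\re\zeta<-\frac12$, the right side of \eqref{id} gives $\pi\Xi=\Gamma(-\zeta)\sC(\zeta)\mathcal M(\zeta)$. For $0<\re\zeta<\frac12$, the left side gives $\pi\Xi=\Gamma(1-\zeta)\sS(\zeta)\int_0^\infty jx^{\zeta-1}dx$. By \eqref{Mj}, the reflection formula for $\Gamma$ and analytic continuation,
\begin{align*}
\sC(\zeta)G(\zeta)&=-\sin(\pi\zeta)\,\Xi(\zeta),&& -1<\re\zeta<0,\\
\sS(\zeta)G(\zeta-3)&=i\sin(\pi\zeta)\,\Xi(\zeta),&& 0<\re\zeta<\tfrac12 .
\end{align*}
By the choice of $\delta$, these formulas continue $G$ across the lines $\re\zeta=0$ and $\re\zeta=-3$, with the bound $Ce^{C\xi^2}$. They also give $G(0)=0$ and \eqref{CS}.
\end{proof}

\subsection{Solution of the difference equation}

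Let $\lambda(t)=\frac1{2\pi}\int_\R\ell(i\xi)e^{-it\xi}d\xi$. This function is real and even, and $|\lambda(t)|\le Ce^{-\delta|t|}$ by a shift of the contour. Hence $\ell(\zeta)=\int_\R\lambda(t)\cosh(t\zeta)\,dt$ for $|\re\zeta|<\delta$. For $\zeta\in\Omega$, define
\begin{equation}\label{Gstar}
\Lambda(\zeta)=-\int_\R\lambda(t)\frac{\sinh(t(\zeta+\frac32))}{2\sinh(3t/2)}\,dt,\qquad G_*(\zeta)=e^{-i\pi\zeta/6}\sin\frac{\pi\zeta}6\;e^{\Lambda(\zeta)} .
\end{equation}
Then $\Lambda$ is holomorphic, is real on the real axis, and satisfies $\Lambda(\zeta-3)-\Lambda(\zeta)=\ell(\zeta)$. It follows that $G_*$ solves \eqref{CS}. Its only zero in $\Omega$ is a simple zero at $0$.

For $|\re\zeta+\frac32|\le\frac{3+\delta}2$, the quotient in \eqref{Gstar} is at most $Ce^{\delta|t|/2}(1+\min(|\xi|,|t|^{-1}))$. So $|\Lambda|\le C\log(2+|\xi|)$ there, and
\begin{equation}\label{Gb}
c\la\xi\ra^{-C}\le|G_*(\zeta)|\le C\la\xi\ra^Ce^{\pi|\xi|/3},\qquad |\xi|\ge1 .
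\end{equation}

\begin{lem}\label{liou}
We have $G=G_*/G_*(-2)$.
\end{lem}

\begin{proof}
By Lemma \ref{diff}, $G/G_*$ is holomorphic in $\Omega$ and has period $3$, so it extends to an entire function. Fix $b\in(\frac\pi2,\frac{2\pi}3)$. By \eqref{Gb}, this function is $O(e^{C\xi^2})$ everywhere, and $O(e^{b|\xi|})$ on the lines $\re\zeta=\pm\frac32$. The Phragm\'en-Lindel\"of principle, applied in the two half-strips to $e^{\pm ib\zeta}G/G_*$, shows that it is $O(e^{b|\xi|})$ everywhere. In its Laurent expansion in powers of $e^{2\pi i\zeta/3}$, only the constant term can then be nonzero. The constant is fixed by $G(-2)=1$.
\end{proof}

\begin{lem}\label{pois}
Let $H$ be holomorphic near the strip $-3\le\re\zeta\le0$. Suppose that $H$ has no zero in the strip except possibly at $0$, and that $|\log|H||\le C|\zeta|$ there for large $|\zeta|$. Then
\[
\log\Big|\frac{H(-2)}{H(-1)}\Big|=\int_\R P(\xi)\log\Big|\frac{H(i\xi-3)}{H(i\xi)}\Big|\,d\xi,\qquad P(\xi)=\frac1{\sqrt3\,\big(1+2\cosh(2\pi\xi/3)\big)} .
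\]
\end{lem}

\begin{proof}
The harmonic function $\log|H|$ grows at most linearly and has at most a logarithmic singularity on the boundary. It is therefore the Poisson integral of its boundary values. At distance $d$ from a side of the strip, the Poisson kernel of that side is
\[
P_d(\xi)=\frac16\,\frac{\sin(\pi d/3)}{\cosh(\pi\xi/3)-\cos(\pi d/3)},
\]
and $P_1-P_2=P$.
\end{proof}

\begin{proof}[\underline{\textbf{Proof of Theorem \ref{thm2}}}]
By Lemmas \ref{diff} and \ref{liou}, $E(0)=G_*(-1)/G_*(-2)$. By \eqref{Gstar}, this number has argument $-\pi/6$. By Lemma \ref{pois} and \eqref{CS}, its modulus is
\[
\exp\Big(\int_\R P(\xi)\log\Big|\frac{\sS(i\xi)}{\sC(i\xi)}\Big|\,d\xi\Big)=\fz(s,p).
\]
The limit $E(0)=e^{-i\pi/6}\fz(s,p)$ does not depend on the sequence or the subsequence chosen in Section \ref{s4}. Since $Z=i\omega\eps E_\eps(0)/\bc$, this proves \eqref{main} together with its uniformity.

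The fraction under the logarithm in \eqref{zsp} equals
\[
\frac{\tanh(t/2)+\varkappa}{1+\varkappa\tanh(t/2)},\qquad \varkappa=\frac{1-p}{1+p}\tanh\frac{mt}2,
\]
and this is strictly increasing in $\varkappa$. Hence $\fz(s,1)$ does not depend on $s$, and $\fz(s,p)$ is strictly increasing in $s$ when $p<1$.

To obtain the closed forms, let
\[
I(\beta)=\int_\R P(\xi)\log\frac{\cosh\pi\xi+\cos\beta}{|\sinh\pi\xi|}\,d\xi,\qquad 0\le\beta<\pi .
\]
We claim that $e^{-I(\beta)}=\fh(\cos\beta)$. Apply Lemma \ref{pois} to $H(\zeta)=\sin\frac{\pi\zeta}2\big/\sin\frac{\pi(1-\zeta)}3$. Here $|H(i\xi-3)/H(i\xi)|=\coth(\pi|\xi|/2)$, $H(-2)=-\frac32$ and $H(-1)=-\frac2{\sqrt3}$. Thus $e^{I(0)}=3\sqrt3/4$, which is the claim for $\beta=0$.

For $0<\beta<\pi$, we use the standard Fourier transforms
\[
\int_\R\frac{\sin\beta\;e^{i\pi\tau\xi}}{\cosh\pi\xi+\cos\beta}\,d\xi=\frac{2\sinh\beta\tau}{\sinh\pi\tau},\qquad \int_\R P(\xi)e^{i\pi\tau\xi}d\xi=\frac1{1+2\cosh\pi\tau}.
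\]
By Parseval's identity,
\[
I'(\beta)=-\,\mathrm{p.v.}\!\int_\R e^{\beta\tau}f(\tau)\,d\tau,\qquad f(\tau)=\frac1{\sinh(\pi\tau)\,(1+2\cosh\pi\tau)} .
\]
The function $f$ has period $2i$. Its residues at $0,\frac{2i}3,i,\frac{4i}3$ are $\frac1{3\pi},-\frac2{3\pi},\frac1\pi,-\frac2{3\pi}$. Integrating around the strip $0\le\im\tau\le2$, we find
\[
I'(\beta)=\frac{\cos\beta+3-4\cos(\beta/3)}{3\sin\beta}=\cot\frac\beta2-\frac23\cot\frac\beta3=-\frac d{d\beta}\log\fh(\cos\beta).
\]
This proves the claim. Hence $\fz(0,p)=\fh(p)$, and (1) follows.

For $s=1$, the first formula in \eqref{coul} follows from the claim and the factorization
\[
\frac{\cosh2t+p\cosh t}{\sinh2t-p\sinh t}=\frac{\cosh t+p_+}{\sinh t}\cdot\frac{\cosh t+p_-}{\sinh t}\cdot\frac{\sinh t}{\cosh t-p/2},
\]
because $p_\pm$ and $-p/2$ lie in $(-1,1]$. For $p=0$ we have $p_\pm=\pm1/\sqrt2$, $\fh(p_+)\fh(p_-)=3(2-\sqrt3)$ and $\fh(0)=\sqrt3/2$. So $\fz(1,0)=2\sqrt3(2-\sqrt3)$. Dividing by $\fz(1,1)=4/(3\sqrt3)$ gives the stated ratio.
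\end{proof}

\begin{proof}[\underline{\textbf{Proof of Theorem \ref{thm3}}}]
By \eqref{G}, Lemma \ref{liou} and Mellin inversion, every weak limit in \eqref{conv} equals
\[
E_*(x)=\frac1{2\pi i\,G_*(-2)}\int_{\re\zeta=-3/4}\Gamma(1+\zeta)\,G_*(\zeta)\,x^{-1-\zeta}\,d\zeta .
\]
The integral converges absolutely by \eqref{Gb} and Stirling's formula. As $G_*$ depends only on $(s,p)$, the whole family converges to $E_*$.

Let $p=0$ and $\zeta_0=1/(2+2s)$. By \eqref{CS},
\[
G_*(\zeta)=i\tan((1+s)\pi\zeta)\,G_*(\zeta-3).
\]
This continues $G_*$ meromorphically to $0\le\re\zeta\le2\zeta_0$, with the upper bound in \eqref{Gb}. The only pole there is a simple one at $\zeta_0$. Its residue is nonzero because $G_*(\zeta_0-3)\ne0$. Moving the line of integration to $\re\zeta=2\zeta_0$ gives the expansion of $E_*$.
\end{proof}

\end{document}
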